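# Necessary and sufficient conditions for well-posedness of the heat and wave equations with non-local conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mugnolo and Nicaise proved that the heat and wave equations on $(0,1)$ are well-posed under a family of conditions on the moments of order $0$ and $1$. We characterize all pairs of linear conditions, continuous on $W^{2,2}$, under which the wave equation is well-posed in $L^2$. The criterion is a modified matrix Muckenhoupt condition on the characteristic matrix. We give the corresponding criterion for the heat equation in $L^p$ and find the optimal interior regularity of the weights in integral conditions. We also settle the case of two moments of real orders $\alpha<\beta$: either equation is well-posed in $L^p$, $1<p<\infty$, if and only if $[\alpha,\beta]$ meets $[0,1]$ and $\alpha\ne1/p-1$.

## 1. Introduction

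### Known results

Put $\mu_0(u)=\int_0^1u\,dx$, $\mu_1(u)=\int_0^1(1-x)u\,dx$ and $\Gamma_1u=(\mu_0(u),\mu_1(u))^T$. For a subspace $Y\subset\mathbb C^2$ and a $2\times2$ matrix $K$, consider
$$\Gamma_1u\in Y,\qquad K\Gamma_1u+\binom{u'(1)-u'(0)+u(1)}{u(0)-u(1)}\in Y^\perp. \tag{MN}$$
The main theorem of Mugnolo and Nicaise [MN1] says that the heat and wave equations with these conditions are governed by an analytic semigroup and a cosine function, in a space of $H^{-1}$ type. For hermitian $K$ they also obtain a semigroup on $\{u\in L^2:\Gamma_1u\in Y\}$ and Weyl's law.

The strongest related results I know of are the following.

* The moments of orders $0$ and $n\in\mathbb N$ are treated in [MN2].
* Bobrowski and Mugnolo [BM] constructed a cosine function on $C[0,1]$ preserving the moments of orders $0$ and $1$, and asked which other pairs can be preserved. For integer orders in $C[0,1]$, Bobrowski and Gregosiewicz [BG] showed that this is possible exactly when one order is $0$. A wider class of functionals is treated in [BGM].
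* Engel and Kramar Fijavž [EK] gave a sufficient condition for cosine generation in $L^p$, $1\le p<\infty$, under conditions $\Phi_0u=0$, $\Phi_1(u'+Bu)=0$, where $\Phi_0,\Phi_1$ are measures. They allow metric graphs and apply their result to conditions from [MN1].
* Resolvent estimates for integral conditions are known when the weights are sufficiently smooth and have a nonzero endpoint determinant [Ga, Gl].

These results concern particular classes of conditions. Here we give necessary and sufficient conditions for an arbitrary pair.

### Setting

Let $1<p<\infty$ and $q=p/(p-1)$. Let $F=(F_1,F_2)^T$ be **any** pair of bounded linear functionals on $W^{2,p}(0,1)$. We identify them with elements of $W^{-2,q}(\mathbb R)$ supported in $[0,1]$. Define $A=A_F$ in $L^p(0,1)$ by
$$Au=u'',\qquad D(A)=\{u\in W^{2,p}(0,1):Fu=0\}.$$

As in [MN1], initial data may have to satisfy compatibility conditions. Let $X_n$ be the closure of $D(A^n)$ in $L^p$. We call the heat (respectively wave) equation with $Fu=0$ **well-posed in $L^p$** if, for some $n\ge0$, the part of $A$ in $X_n$ generates an analytic $C_0$-semigroup (respectively a cosine function). We call $X_n$ the *state space*. If the part merely generates a $C_0$-semigroup, we say *weakly well-posed*. Well-posedness of the wave equation implies that of the heat equation, with angle $\pi/2$ [ABHN, Thm. 3.14.17].

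The spectrum of $A$ consists of eigenvalues, namely the zeros of the entire function
$$\Delta(\rho^2)=\det\big[F(\cosh\rho x),\,F(\rho^{-1}\sinh\rho x)\big].$$
Eigenvectors lie in every $X_n$, so weak well-posedness forces $\Delta\not\equiv0$.

Call $F$ *reduced* if no nontrivial linear combination of $F_1,F_2$ lies in $L^q$. If $F$ is not reduced, we may assume after an invertible recombination that $F_1\in L^q$. A *reduction step* replaces $F_1$ by $F_1''-\zeta F_1$, where $\Delta(\zeta)\ne0$. By Lemma 6 below, such steps do not affect well-posedness, and a well-posed pair becomes reduced after finitely many of them. So it suffices to characterize well-posedness for reduced pairs.

Define the row vector $E_\rho$ and the $2\times2$ characteristic matrix $M$ by
$$E_\rho(x)=\big(e^{-\rho x},\,e^{-\rho(1-x)}\big),\qquad M(\rho)=F(E_\rho).$$

### New results

**Theorem 1 (wave equation, arbitrary conditions).** *Let $p=2$ and let $F$ be reduced. The wave equation is well-posed in $L^2$ if and only if there are $1\le\omega_0<\omega$ and $C,N$ such that:*

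**(W1)** *$M(\rho)$ is invertible and $\|M(\rho)^{-1}\|\le C|\rho|^N$ for $\operatorname{Re}\rho\ge\omega_0$;*

**(W2)** *for all $0\le a<b$,*
$$\int_{a<|s|<b}\int_{a<|\sigma|<b}s^2\,\big\|M(\omega+is)^{-1}M(\omega+i\sigma)\big\|^2\,d\sigma\,ds\le C\,(b^2-a^2)^2 .$$

The criterion for the heat equation is more elementary.

**Proposition 2 (heat equation, arbitrary conditions).** *Let $F$ be reduced. The heat equation is well-posed in $L^p$ if and only if, for all sufficiently large $\rho$ with $|\arg\rho|\le\pi/4$, the matrix $M(\rho)$ is invertible and*
$$\big\|M(\rho)^{-1}\big(F*e^{-\rho|\cdot|}\big)\big\|_{L^q(\mathbb R)}\le C|\rho|^{-1/q}. \tag{H}$$
*For every weakly well-posed pair, reduced or not, the zeros $\lambda_k$ of $\Delta$, ordered by modulus and counted with multiplicity, satisfy $|\lambda_k|\sim\pi^2k^2$.*

For integral conditions the two criteria give different sharp thresholds. We write $\hat\varphi(\xi)=\mathcal F\varphi(\xi)=\int e^{-i\xi x}\varphi(x)\,dx$.

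**Theorem 3 (optimal regularity of weights).** *Let $Fu=\int_0^1\varphi u\,dx$, where $\varphi\in L^q(0,1;\mathbb C^2)$ is extended by zero. Suppose that $\varphi$ has bounded variation near $0$ and $1$, and that $B=[\varphi(0+),\varphi(1-)]$ is invertible.*

*(a) The heat equation is well-posed in $L^p$ if and only if $\|\varphi(\cdot+t)-\varphi\|_{L^q(\mathbb R)}=O(|t|^{1/q})$ as $t\to0$.*

*(b) For $p=2$, the wave equation is well-posed if and only if $\hat\varphi(\xi)=O(1/|\xi|)$.*

For example, perturb the weights of [MN1] to
$$\varphi_1=1,\qquad\varphi_2=1-x+\chi(x)\sum_{k\ge1}k2^{-k}\cos(2^kx),$$
where $\chi\in C_c^\infty(0,1)$ and $\int\chi=2$. Then $\varphi_2$ is Hölder continuous on $[0,1]$ of every order below $1$, and $2^k\hat\varphi_2(2^k)=k+O(1)$. So the heat equation is well-posed in every $L^p$, while the wave equation is ill-posed in $L^2$.

**Theorem 4 (all pairs of moments).** *Let $-1<\alpha<\beta$ be real, and impose $\int_0^1x^\alpha u\,dx=\int_0^1x^\beta u\,dx=0$. The following are equivalent:*

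1. *the problem is weakly well-posed in $L^p$;*
2. *the heat equation is well-posed in $L^p$;*
3. *the wave equation is well-posed in $L^p$;*
4. *$\alpha\le1$, $\beta\ge0$ and $\alpha\ne-1/q$.*

*Suppose $\alpha>-1/q$, so that both moments are bounded on $L^p$. Then a restriction of $d^2/dx^2$ generates a $C_0$-semigroup on $L^p(0,1)$ preserving both moments if and only if $\alpha\le1$ and $\beta\ge0$. This restriction is unique and generates a cosine function.*

The last part answers the question of [BM] in $L^p$ for all real orders. The answer differs from that in $C[0,1]$: the orders $(1,2)$, for instance, are now admissible.

The positive part of Theorem 4 comes from a result on conditions of fractional order. Let $\mathcal M_p$ be the algebra of Fourier multipliers of $L^p(\mathbb R)$. Let $\mathcal O^\gamma$ be the space of tempered distributions $G$ with $(1+\xi^2)^{-\gamma/2}\hat G\in\mathcal M_p$. Let $\Phi_\gamma$ be the distribution on $[0,\infty)$ with Laplace transform $\rho^\gamma$. Thus $\Phi_0=\delta$, $\Phi_1=\delta'$ and $x_+^\alpha=\Gamma(\alpha+1)\Phi_{-\alpha-1}$.

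Fix $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$. We say that $F_j$ has *type* $(\gamma_j;a_j,b_j)$ if
$$F_j=a_j(\chi\Phi_{\gamma_j})(x)+b_j(\chi\Phi_{\gamma_j})(1-x)+G_j+L_j,$$
where $G_j\in\mathcal O^{\gamma_j}$ has compact support in $(0,1)$, and $L_j\in\mathcal O^{\gamma_j-\varepsilon}$, for some $\varepsilon>0$, has support in $[0,1]$.

**Theorem 5.** *Let $F_j$ have type $(\gamma_j;a_j,b_j)$, where $\gamma_j<2-1/p$, $\gamma_j+1/p\notin2\mathbb Z$ and $a_1b_2\ne a_2b_1$. Then the wave equation is well-posed in $L^p$. The state space is the annihilator of those $F_j^{(2k)}$, $k\ge0$, for which $\gamma_j+2k<-1/p$.*

All the conditions (MN) are covered, for every $K$:

| $Y$ | types of the two conditions |
|---|---|
| $\{0\}$ | $(-1;1,1)$, $(-1;1,0)$ |
| $\mathbb C(0,1)$ | $(-1;1,1)$, $(0;1,-1)$ |
| $\mathbb C(1,\theta)$ | $(-1;1-\theta,-\theta)$, $(1;1,1)$ |
| $\mathbb C^2$ | $(1;1,1)$, $(0;1,-1)$ |

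Their state space is $\{u\in L^p:\Gamma_1u\in Y\}$. These integer-order examples, like the positive part of Theorem 4 for $\alpha\in\{0,1\}$, are also within reach of [EK]. The main novelty in Theorem 5 is that the orders may be fractional. I do not obtain an explicit wave criterion for arbitrary $F$ when $p\neq2$.

**Sources of the methods.** The method of images is used as in [BM, BG]. Muckenhoupt conditions entered the theory of exponential bases with Pavlov [P]. They were used for bases associated with second-order equations by Levchuk [Lk]. Gubreev and Latushkin [GL] used matrix Muckenhoupt weights for first-order Cauchy problems, in finite-rank perturbations of generators with empty spectrum. Condition (W2) is instead the condition for the Hilbert transform on *even* functions, studied for scalar weights by Andersen [An]. It allows $M(\rho)$ to behave like $\rho^\gamma$ for all $-\frac12<\gamma<\frac32$, whereas the classical condition allows only $|\gamma|<\frac12$.

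## 2. Preliminaries and the heat equation

**Lemma 6.** *Let $\Delta\not\equiv0$. Each of the three well-posedness properties holds before a reduction step $F\mapsto\tilde F$ if and only if it holds after it. The state spaces then satisfy $X=\tilde X\cap\ker F_1$. For a weakly well-posed pair, every sequence of steps terminates. For a reduced pair, $X_n=L^p$ for all $n$.*

*Proof.* Each $X_n$ has finite codimension, because $D(A^n)$ has finite codimension in $W^{2n,p}$. If the part of $A$ in $X_n$ generates a $C_0$-semigroup, the domains of its powers are dense in $X_n$. Hence $X_k=X_n$ for $k\ge n$. So well-posedness means that the chain $(X_n)$ stabilizes and that the part of $A$ in its limit is a generator of the required kind.

Choose $e$ with $e''=\zeta e$ and $Fe=(1,0)^T$. Let $Z$ be the kernel of $F_1$ in $L^p$, and let $A_Z$ be the part of $A$ in $Z$. Directly from the definitions,
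$$L^p=Z\oplus\mathbb Ce,\qquad A_{\tilde F}=A_Z\oplus\zeta,\qquad\tilde\Delta(\lambda)=(\lambda-\zeta)\Delta(\lambda).$$
Since $D(A)\subset Z$, we have $D(A^{n+1})\subset D(A_Z^n)\subset D(A^n)$. Thus the two chains stabilize together, and their limits satisfy $\tilde X=X\oplus\mathbb Ce$. This proves the equivalence. Each step lowers the codimension of the state space by one, so the process terminates.

Finally, an element of $L^q$ that annihilates $D(A)$ is a combination of $F_1,F_2$. So $D(A)$ is dense when $F$ is reduced. As the resolvent set is nonempty, every $D(A^n)$ is then dense. ∎

Let $\operatorname{Re}\rho\ge1$. Then
$$\|E_\rho c\|_{L^p(0,1)}\asymp(\operatorname{Re}\rho)^{-1/p}|c|\qquad(c\in\mathbb C^2). \tag{1}$$
For the lower bound, integrate over $(0,\frac14)$ if $|c_1|\ge|c_2|$, and over $(\frac34,1)$ otherwise.

The resolvent $R(\rho^2)=(\rho^2-A)^{-1}$ exists exactly when $M(\rho)$ is invertible. In that case put
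$$K_\rho f=e^{-\rho|\cdot|}*f,\qquad Q_\rho f=M(\rho)^{-1}F(K_\rho f),$$
where functions on $(0,1)$ are extended by zero. Since $(\rho^2-\partial^2)K_\rho f=2\rho f$, we have on $(0,1)$
$$2\rho R(\rho^2)f=K_\rho f-E_\rho Q_\rho f\qquad(f\in L^p(0,1)), \tag{2}$$
$$E_\rho M(\rho)^{-1}Fu=u-R(\rho^2)(\rho^2u-u'')\qquad(u\in W^{2,p}(0,1)). \tag{3}$$

Let $\mathcal L$ be the Laplace transform on $(0,\infty)$. If $f$ is a function on $\mathbb R$ that vanishes on $(0,1)$, and the integrals converge absolutely, then
$$K_\rho f=E_\rho\,\mathcal Lh(\rho)\ \text{ on }(0,1),\qquad Q_\rho f=\mathcal Lh(\rho),\qquad h(t)=\binom{f(-t)}{f(1+t)}. \tag{4}$$
If $f$ is smooth on $\mathbb R$ and $f,f',f''=O(e^{\kappa|x|})$ with $\kappa<\operatorname{Re}\rho$, then
$$F(K_\rho f)=\mathcal Ly_f(\rho),\qquad y_f(t)=F\big(f(\cdot+t)+f(\cdot-t)\big). \tag{5}$$

**Proof of Proposition 2.** A densely defined operator generates an analytic semigroup if and only if $\lambda R(\lambda)$ exists and is bounded for large $\lambda$ with $\operatorname{Re}\lambda\ge0$ [ABHN, §3.7]. In the sector $|\arg\rho|\le\pi/4$ we have $\|K_\rho\|\le C/|\rho|$. By (1) and (2), the resolvent bound is therefore equivalent to
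$$|Q_\rho f|\le C|\rho|^{-1/q}\|f\|_p\qquad(f\in L^p(0,1)).$$
By (4), this bound is automatic for $f\in L^p(\mathbb R\setminus(0,1))$. The map $Q_\rho:L^p(\mathbb R)\to\mathbb C^2$ is integration against $M(\rho)^{-1}(F*e^{-\rho|\cdot|})$. This proves the criterion.

For Weyl's law we may assume that $F$ is reduced, since reduction multiplies $\Delta$ by a polynomial. The Hille–Yosida bound, (1) and (3) give, for large real $r$,
$$|M(r)^{-1}Fu|\le Cr^{1/p}\big(\|u\|_p+r^{-2}\|u''\|_p\big). \tag{6}$$
As $F$ is onto, $\|M(r)^{-1}\|\le Cr^{1/p}$. Consider the odd entire function $d(\rho)=e^\rho\det M(\rho)=2\rho\Delta(\rho^2)$. It satisfies
$$|d(\rho)|\le C(1+|\rho|)^4e^{|\operatorname{Re}\rho|},\qquad r^{-1}\log|d(\pm r)|\to1 .$$
By the Cartwright–Levinson theorem [Le, Lecture 17], such a function has $(2/\pi+o(1))r$ zeros in $|\rho|\le r$. So $\Delta$ has $(1/\pi+o(1))r$ zeros in $|\lambda|\le r^2$. ∎

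**Lemma 7 (method of images).** *Let $\omega\ge1$, and let $M(\rho)$ be invertible for $\operatorname{Re}\rho>\omega$. Suppose that for every $f\in C_c^\infty(0,1)$ there is $h_f$ such that $Q_\rho f=\mathcal Lh_f(\rho)$ for $\operatorname{Re}\rho>\omega$ and $\|e^{-\omega t}h_f\|_{L^p(0,\infty)}\le C\|f\|_p$. Then $A$ generates a cosine function on $L^p(0,1)$.*

*Proof.* By density, the hypothesis holds for all $f\in L^p(0,1)$. Extend $f$ to $f^\sharp$ on $\mathbb R$ by $(f^\sharp(-t),f^\sharp(1+t))^T=-h_f(t)$. Set
$$\operatorname{Cos}(t)f=\tfrac12\big(f^\sharp(\cdot+t)+f^\sharp(\cdot-t)\big)\big|_{(0,1)}.$$
This family is strongly continuous and exponentially bounded. By (4) and (2), its Laplace transform is $\frac12K_\rho f^\sharp=\rho R(\rho^2)f$. These properties characterize the cosine function generated by $A$ [ABHN, Prop. 3.14.4]. ∎

## 3. Proof of Theorem 1

By Lemma 6, we must show that $A$ generates a cosine function on $L^2(0,1)$ if and only if (W1) and (W2) hold. Write $m(s)=M(\omega+is)$, $\mathbf 1_+=\mathbf 1_{(0,\infty)}$, and
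$$\|y\|_m^2=\int_{\mathbb R}|m(s)^{-1}\hat y(s)|^2\,ds\qquad(y\in L^2(\mathbb R;\mathbb C^2)).$$
We use three intermediate conditions:

* **(T)** $\|m(s)^{-1}m(\sigma)\|\le C\big(1+\big||s|-|\sigma|\big|\big)^3$ for all real $s,\sigma$.
* **(P)** $\int_{\mathbb R}|Q_{\omega+is}f|^2ds\le C\|f\|_2^2$ for all $f\in L^2(0,1)$.
* **(E)** $\|\mathbf 1_+y\|_m\le C\|y\|_m$ for all even Schwartz functions $y$.

**Step 1. Generation implies (W1), (T) and (P).**

Choose $\omega_0\ge1$ with $\|\operatorname{Cos}(t)\|\le Ce^{(\omega_0-1)t}$, and any $\omega>\omega_0$. Then
$$\|R(\rho^2)\|\le\frac{C}{|\rho|\operatorname{Re}\rho}\qquad(\operatorname{Re}\rho\ge\omega_0). \tag{7}$$
Apply (3) to two fixed functions whose images under $F$ are the unit vectors. With (1), this gives (W1).

Next apply (3) to $u=E_zc$, with $\rho=\omega+is$ and $z=\omega+i\sigma$. We get
$$\|m(s)^{-1}m(\sigma)\|\le C\big(1+|\rho-z|\,|\rho+z|/|\rho|\big).$$
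Put $\ell=1+||s|-|\sigma||$. One of the factors $|\rho\pm z|$ is at most $C\ell$, and the other is at most $C|\rho|\ell$. This gives (T).

By (2), $E_\rho Q_\rho f$ is the Laplace transform of the $L^2(0,1)$-valued function $f(\cdot+t)+f(\cdot-t)-2\operatorname{Cos}(t)f$. Plancherel's theorem and (1) give (P).

**Step 2. (W1) and (W2) imply (T).**

Fix $s_1\in\mathbb R$ and put $r=|s_1|$. No constant in this step depends on $s_1$. Let $J=(r+1,r+2)$ if $s_1\ge0$, and $J=(-r-2,-r-1)$ otherwise.

For $L=4,8,16,\dots$, use (W2) with $a=\max(r-L,0)$ and $b=r+L$. Since $b^2-a^2\le4L^2(1+r)$, we obtain
$$\int_J\int_{||\sigma|-r|<L}\|m(s)^{-1}m(\sigma)\|^2\,d\sigma\,ds\le CL^4 .$$
Multiply by $L^{-6}$ and sum. It follows that some $s_0\in J$ satisfies
$$\int_{\mathbb R}\big(1+||\sigma|-r|\big)^{-6}\|m(s_0)^{-1}m(\sigma)\|^2\,d\sigma\le C. \tag{8}$$

Take $\psi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[0,1]$. For $|\xi-\omega|\le\omega-\omega_0$, write $\psi(x)e^{-(\xi-\omega)x}=\int\phi_\xi(\sigma)e^{-i\sigma x}d\sigma$. The functions $\phi_\xi$ form a bounded set in the Schwartz space. Using this formula at $x$ and at $1-x$ gives
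$$M(\xi+i\tau)=\int\phi_\xi(\sigma)\,m(\tau+\sigma)\,d\sigma .$$
By (8) and the Cauchy–Schwarz inequality, $S(z)=m(s_0)^{-1}M(z)$ satisfies
$$\|S(\xi+i\tau)\|\le C\big(1+||\tau|-r|\big)^3. \tag{9}$$

On the rectangle $|\xi-\omega|<\omega-\omega_0$, $|\tau-s_1|<3$, the function $\det S$ is bounded by a constant $C_1$. It has no zeros there by (W1), and it equals $1$ at $\omega+is_0$. Harnack's inequality for $\log(C_1/|\det S|)$ gives $|\det S(\omega+is_1)|\ge c>0$. By Cramer's rule, $\|m(s_1)^{-1}m(s_0)\|\le C$. Together with (9), this is (T).

*In Steps 3–6 we assume (W1) and (T).*

**Step 3. Bounded operations for $\|\cdot\|_m$.**

The reflection $y\mapsto y(-\cdot)$ is bounded, by (T). We claim that multiplication by a smooth scalar function $\phi$ with compactly supported derivative is also bounded.

The operator $T=\mathcal F\phi\mathcal F^{-1}$ is bounded on $L^2$ and commutes with constant matrices. Off the diagonal, its kernel is $\widehat{\phi'}(s-\sigma)/(2\pi i(s-\sigma))$. Hence, with $I_j=[j,j+1)$,
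$$\|\mathbf 1_{I_j}T\mathbf 1_{I_k}\|\le C(1+|j-k|)^{-5}.$$
Put $n_j(y)=\|m(j)^{-1}\hat y\|_{L^2(I_j)}$. By (T), $\|y\|_m^2\asymp\sum_jn_j(y)^2$ and
$$n_j(\phi y)\le C\sum_k(1+|j-k|)^{-2}n_k(y).$$
Young's inequality proves the claim. In particular, multiplication by $e^{\pm\omega t}$ is bounded on functions supported in $[-1,1]$.

**Step 4. (E) implies (P).**

By density it suffices to take $f\in C_c^\infty(0,1)$. The function $w(t)=F(f(\cdot-t))$ is smooth and supported in $[-1,1]$, and
$$\mathcal F[e^{-\omega t}w](s)=m(s)\binom10\int_0^1e^{(\omega+is)x}f(x)\,dx .$$
Thus $\|e^{-\omega t}w\|_m\le C\|f\|_2$. Since $y_f(t)=w(t)+w(-t)$, Step 3 gives $\|y_f\|_m\le C\|f\|_2$. Now (E) and Step 3 give $\|e^{-\omega t}\mathbf 1_+y_f\|_m\le C\|f\|_2$. By (5), this is (P).

**Step 5. (P) implies (E).**

Let $\psi\in C_c^\infty(-1,1)$ be even and equal to $1$ near $0$. Step 3 applies to both $\psi$ and $\mathbf 1_+(1-\psi)$. So we may assume that the even function $y$ is supported in $[-1,1]$.

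The function $v=m^{-1}\mathcal F[e^{-\omega t}y]$ is Schwartz, since $m^{-1}$ and all derivatives of $m$ grow at most polynomially. Also $\|v\|_2\le C\|y\|_m$. Define
$$f(x)=\frac1{4\pi}\int E_{\omega+i\sigma}(x)\,v(\sigma)\,d\sigma\qquad(x\in\mathbb R).$$
Then $f=e^{-\omega x}f_1+e^{\omega x}f_2$, where $f_1,f_2$ are Schwartz functions with $\|f_i\|_2\le C\|y\|_m$. We have $E_z(x+t)+E_z(x-t)=(e^{zt}+e^{-zt})E_z(x)$. Fourier inversion therefore gives
$$y_f(t)=\tfrac12\big(y(t)+y(-t)\big)=y(t).$$

Put $h(t)=(f(-t),f(1+t))^T$. By (4) and (5), for $\operatorname{Re}\rho>\omega$,
$$M(\rho)^{-1}\mathcal Ly(\rho)=Q_\rho(\mathbf 1_{(0,1)}f)+\mathcal Lh(\rho).$$
Here $e^{-\omega t}h$ is integrable on $(0,\infty)$, with $L^2$-norm at most $C\|y\|_m$. So the identity persists on $\operatorname{Re}\rho=\omega$. Then (P) and Plancherel's theorem give $\|e^{-\omega t}\mathbf 1_+y\|_m\le C\|y\|_m$. Step 3 yields (E).

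**Step 6. (E) is equivalent to (W2).**

Let $y$ be an even Schwartz function, and let $g=\hat y$. For $\mu,\nu>0$ put
$$G(\mu)=\frac{g(\sqrt\mu)}{\sqrt\mu},\qquad W(\mu)=\sqrt\mu\,\big(m(\sqrt\mu)m(\sqrt\mu)^*\big)^{-1},\qquad\mathsf HG(\nu)=\mathrm{p.v.}\!\int_0^\infty\frac{G(\mu)}{\nu-\mu}\,d\mu .$$
Since $g$ is even,
$$\mathcal F[\mathbf 1_+y](s)=\frac{g(s)}2+\frac1{2\pi i}\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{g(\sigma)}{s-\sigma}\,d\sigma=\frac{g(s)}2+\frac s{2\pi i}\,\mathsf HG(s^2).$$
By (T), the matrices $m(s)^{-1}m(-s)$ are uniformly bounded. So we may restrict all integrals in (E) and (W2) to positive $s,\sigma$. After the substitution $\mu=s^2$, (E) becomes
$$\|\mathsf HG\|_{L^2(W)}\le C\|G\|_{L^2(W)},\qquad\text{where }\|G\|^2_{L^2(W)}=\int_0^\infty\langle WG,G\rangle\,d\mu. \tag{10}$$

For $J=(a^2,b^2)$ we have
$$\operatorname{tr}\Big(\int_JW\int_JW^{-1}\Big)=4\int_a^b\!\!\int_a^bs^2\|m(s)^{-1}m(\sigma)\|_{\rm HS}^2\,d\sigma\,ds .$$
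Writing $\langle\cdot\rangle_J$ for the average over $J$, (W2) thus becomes
$$\sup_{J\subset(0,\infty)}\big\|\langle W\rangle_J^{1/2}\langle W^{-1}\rangle_J^{1/2}\big\|<\infty. \tag{11}$$

Suppose (11) holds. Then $W(|\mu|)$ satisfies the same condition for all intervals of $\mathbb R$. By the Treil–Volberg theorem [TV], this matrix $A_2$ condition implies that the Hilbert transform is bounded on the weighted $L^2$ space. Apply this to $G\mathbf 1_{(\varepsilon,\infty)}$ and let $\varepsilon\to0$. Since $G$ is integrable, Fatou's lemma gives (10).

Conversely, suppose (10) holds. Every $G\in C_c^\infty(0,\infty)$ arises from an even Schwartz function $y$. Let $J=(c,c+\ell)\subset(0,\infty)$ and $J'=J+2\ell$. For $G$ supported in $J$ and $\nu\in J'$,
$$\int_JG=(\nu-c)\,\mathsf HG(\nu)-\mathsf H\big((\cdot-c)G\big)(\nu).$$
By density, $G\mapsto\langle G\rangle_J\mathbf 1_{J'}$ is bounded on $L^2(W)$, uniformly in $J$. The same holds with $J$ and $J'$ interchanged. Composing the two maps shows that $G\mapsto\langle G\rangle_J\mathbf 1_J$ is uniformly bounded. The norm of this averaging operator is exactly the matrix norm in (11); see [TV].

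**Step 7. Conclusion.**

If $A$ generates a cosine function, Steps 1, 5 and 6 give (W1) and (W2).

Conversely, (W1) and (W2) give (P), by Steps 2, 6 and 4. For $f\in C_c^\infty(0,1)$, the function $\rho\mapsto Q_\rho f$ is holomorphic and polynomially bounded on $\operatorname{Re}\rho\ge\omega$. For large $k$, the function $(1+\varepsilon\rho)^{-k}Q_\rho f$ therefore lies in the Hardy space $H^2$ of this half-plane. By (P), its norm is at most $C\|f\|_2$. Letting $\varepsilon\to0$ gives the same for $Q_\rho f$. The Paley–Wiener theorem now provides the function $h_f$ required in Lemma 7. ∎

## 4. Proof of Theorem 3

Write $\varphi=\varphi^0+\varphi^1$, where $\varphi^0$ has bounded variation and $\varphi^1$ is supported in $[d,1-d]$ for some $d>0$. Correspondingly, $M=M^0+M^1$. On $\operatorname{Re}\rho\ge0$:

* integration by parts shows that $\rho M^0(\rho)$ is bounded and tends to $B$ uniformly as $\operatorname{Re}\rho\to\infty$;
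* $\|M^1(\rho)\|\le Ce^{-d\operatorname{Re}\rho}$.

In particular, $\Delta\not\equiv0$. Two reduction steps produce $\tilde F_j=\varphi_j''-\zeta_j\varphi_j$, with
$$\tilde M(\rho)=\operatorname{diag}(\rho^2-\zeta_j)\,M(\rho)=\rho\,(B+o(1))\qquad(\rho\to\infty,\ |\arg\rho|\le\pi/4). \tag{12}$$
The pair $\tilde F$ is reduced. Indeed, if $c^T\tilde F\in L^q$, then $c^T\tilde M(r)\to0$ as $r\to\infty$, and (12) forces $c=0$.

**(a)** In the sector, $\|K_\rho\varphi\|_q\le C/|\rho|$. By (12), condition (H) for $\tilde F$ is therefore equivalent to
$$\|(K_\rho\varphi)''\|_{L^q(\mathbb R)}\le C|\rho|^{1-1/q}. \tag{13}$$
We have
$$(K_\rho\varphi)''=\rho^2K_\rho\varphi-2\rho\varphi=\rho^2\int e^{-\rho|t|}\big(\varphi(\cdot+t)-\varphi\big)\,dt .$$
So the condition in (a) implies (13).

Conversely, assume (13), and put $\psi_r=\frac r2K_r\varphi$. Then $\|\varphi-\psi_r\|_q\le Cr^{-1/q}$ and $\|\psi_r''\|_q\le Cr^{2-1/q}$. Taking $r=1/|t|$ gives
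$$\|\varphi(\cdot+t)-2\varphi+\varphi(\cdot-t)\|_q\le C|t|^{1/q}.$$
Since $1/q<1$, Marchaud's inequality gives the same bound for first differences.

**(b)** Suppose $\hat\varphi(\xi)=O(1/|\xi|)$. Then $e^{d\rho}\rho M^1(\rho)$ is bounded on the imaginary axis. By the Phragmén–Lindelöf principle, it is bounded on the right half-plane. So (12) holds uniformly as $\operatorname{Re}\rho\to\infty$, which gives (W1). The integrand in (W2) is at most $Cs^2(1+\sigma^2)/(1+s^2)\le Cb^2$. Hence the integral is at most $Cb^2(b-a)^2\le C(b^2-a^2)^2$, and Theorem 1 applies.

Conversely, suppose $A_{\tilde F}$ generates a cosine function. Let $\rho=\omega+i\sigma$, with $\omega$ large and $|\sigma|\ge\omega$. The constants below are independent of $\omega$ and $\varepsilon$. Apply (3) to $u=E_{i\sigma}c$. Since $|\rho^2+\sigma^2|\le2\omega|\rho|$, (1) and (7) give $\|\tilde M(\rho)^{-1}\tilde M(i\sigma)\|\le C\sqrt\omega$. Hence
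$$\|M(i\sigma)\|\le C\sqrt\omega\,\|M(\omega+i\sigma)\|. \tag{14}$$

Put $w_\varepsilon(\rho)=\rho/(1+\varepsilon\rho)$. On the right half-plane, $|w_\varepsilon(\rho)|\asymp\min(|\rho|,1/\varepsilon)$. Let
$$S_\varepsilon=\sup_{\sigma\in\mathbb R}\|w_\varepsilon(i\sigma)M^1(i\sigma)\|<\infty .$$
The maximum principle for the bounded function $e^{d\rho}w_\varepsilon M^1$ gives $\|w_\varepsilon(\rho)M^1(\rho)\|\le e^{-d\omega}S_\varepsilon$. Use (14) for $|\sigma|\ge\omega$, and the boundedness of $M^1$ for $|\sigma|\le\omega$. This yields
$$S_\varepsilon\le C\omega+C\sqrt\omega\,e^{-d\omega}S_\varepsilon .$$
Fix $\omega$ so large that the last coefficient is at most $\frac12$, and let $\varepsilon\to0$. Then $\sigma M^1(i\sigma)$ is bounded. Hence so is $\sigma M(i\sigma)$, whose first column is $\sigma\hat\varphi(\sigma)$. ∎

## 5. Proof of Theorem 5

We use the following standard properties of $\mathcal O^\gamma$.

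* By Mikhlin's theorem, $\mathcal O^\gamma$ increases with $\gamma$ and contains $e^{-x}\Phi_\gamma$ and all Schwartz functions. Differentiation maps it into $\mathcal O^{\gamma+1}$.
* It is invariant under translations, reflection, and multiplication by $C_c^\infty$ functions. For the last property, expand the cutoff in exponentials $e^{i\eta x}$. The Mikhlin norm of $(1+\xi^2)^{-\gamma/2}(1+(\xi-\eta)^2)^{\gamma/2}$ grows only polynomially in $\eta$.
* $\mathcal O^\gamma\subset L^q$ if $\gamma<-1/p$, because $\mathcal M_p=\mathcal M_q$ and the Bessel kernel of order $-\gamma$ lies in $L^q$. Consequently $\mathcal O^\gamma\subset W^{-2,q}$ if $\gamma<2-1/p$.

**Step 1. The characteristic matrix.** Let $G$ be a tempered distribution supported in $[d,\infty)$, $d\ge0$, with $e^{-x}G\in\mathcal O^\gamma$. The function $e^{d\rho}\rho^{-\gamma}G(e^{-\rho x})$ is holomorphic and polynomially bounded on $\operatorname{Re}\rho\ge1$. Its boundary values lie in $\mathcal M_p\subset L^\infty$. So it is bounded, and it is the Poisson integral of its boundary values. Since the norm of $\mathcal M_p$ is translation invariant, $\rho^{-\gamma}G(e^{-\rho x})$ has $\mathcal M_p$-norm $O(e^{-d\omega})$ on the line $\operatorname{Re}\rho=\omega$.

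Apply this with $\gamma=\gamma_j$ and some $d>0$ to $(1-\chi)\Phi_{\gamma_j}$, to $(\chi\Phi_{\gamma_j})(1-x)$ and to $G_j$. Apply it with $\gamma=\gamma_j-\varepsilon$ and $d=0$ to $L_j$. On the line $\operatorname{Re}\rho=\omega$, the factor $\rho^{-\varepsilon}$ has $\mathcal M_p$-norm at most $\|e^{-\omega x}\Phi_{-\varepsilon}\|_1=\omega^{-\varepsilon}$.

These estimates control the first column of $M$. The reflection $x\mapsto1-x$ controls the second. We obtain
$$U(\rho):=\operatorname{diag}(\rho^{-\gamma_j})M(\rho)\longrightarrow\begin{pmatrix}a_1&b_1\\a_2&b_2\end{pmatrix}$$
in the $\mathcal M_p$-norm on $\operatorname{Re}\rho=\omega$, as $\omega\to\infty$. So, for large $\omega$, $U^{-1}$ is bounded and holomorphic on $\operatorname{Re}\rho\ge\omega$, with boundary values in $\mathcal M_p$. In particular $\Delta\not\equiv0$.

It follows that multiplication by $U^{-1}$ acts boundedly on Laplace transforms of functions in $e^{\omega t}L^p(0,\infty;\mathbb C^2)$. The support in $[0,\infty)$ is preserved, by the Paley–Wiener theorem on $L^2\cap L^p$ and density.

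**Step 2. Reduction.** If $\gamma_j<-1/p$, then $F_j\in L^q$, and a reduction step changes its type to $(\gamma_j+2;a_j,b_j)$. After finitely many steps,
$$-1/p<\gamma_j<2-1/p\qquad(j=1,2).$$
We show that $A$ then generates a cosine function on all of $L^p$. By Lemma 6, this proves the theorem, including the formula for the state space.

**Step 3. Truncation of even functions.** Multiplication by $\mathbf 1_+$ is bounded on the Bessel potential space $H^{s,p}(\mathbb R)$ for $-1/q<s<1/p$, by [St] and duality. We claim that for even Schwartz functions $y$,
$$\|\mathbf 1_+y\|_{H^{s,p}}\le C\|y\|_{H^{s,p}}\qquad(-1-1/q<s<1/p). \tag{15}$$
Let $-1-1/q<s<-1/q$. Write $y=v-v''$ with $v$ even and Schwartz. Since $v'(0)=0$, we have $\mathbf 1_+y=\mathbf 1_+v-(\mathbf 1_+v')'$. The multiplier theorem at order $s+1$ gives
$$\|\mathbf 1_+y\|_{H^{s,p}}\le C\|v\|_{H^{s+2,p}}=C\|y\|_{H^{s,p}}.$$
The remaining value $s=-1/q$ follows by complex interpolation for the operator $y\mapsto\mathbf 1_+(y+y(-\cdot))$.

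**Step 4. Generation.** Let $f\in C_c^\infty(0,1)$. The components $y_j$ of $y_f$ are smooth, even and supported in $[-1,1]$. Since $F_j\in\mathcal O^{\gamma_j}$, we have $\|y_j\|_{H^{-\gamma_j,p}}\le C\|f\|_p$. By (15) and the bound on the support,
$$\|e^{-\omega t}\mathbf 1_+y_j\|_{H^{-\gamma_j,p}}\le C\|f\|_p .$$
Put $g_j=\Phi_{-\gamma_j}*(\mathbf 1_+y_j)$. It is supported in $[0,\infty)$, and
$$\mathcal F[e^{-\omega t}g_j]=(\omega+i\xi)^{-\gamma_j}\mathcal F[e^{-\omega t}\mathbf 1_+y_j].$$
Mikhlin's theorem gives $\|e^{-\omega t}g_j\|_p\le C\|f\|_p$. By (5), $Q_\rho f=U(\rho)^{-1}\mathcal Lg(\rho)$. Step 1 and Lemma 7 finish the proof. ∎

## 6. Proof of Theorem 4

The implications 3 ⇒ 2 ⇒ 1 hold for every $F$.

### Statement 4 implies statement 3

Use the equivalent weights $x^\alpha-x^\beta$ and $x^\beta$. Taylor expansion at $1$ shows that they have types
$$\big(-\alpha-1;\ \Gamma(\alpha+1),\ b_1\big)\qquad\text{and}\qquad(-1;\ a_2,\ 1).$$
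Here $b_1=0$ unless $\alpha=1$, in which case $b_1=\beta-1$. Likewise $a_2=0$ unless $\beta=0$, in which case $a_2=1$. The two exceptions cannot occur together, so the determinant is $\Gamma(\alpha+1)\ne0$.

The numbers $\gamma_j+1/p$ are $-\alpha-1/q$ and $-1/q$. Both lie in $(-2,1)\setminus\{0\}$. So Theorem 5 applies.

### Statement 1 implies statement 4

Let $F=(x^\alpha,x^\beta)^T$ be weakly well-posed, with state space $X=X_n$. We may take $n\ge1$. All eigenvectors of $A$ lie in $X$. So $R(r^2)$ exists for large $r$, and
$$\|R(r^2)f\|_p\le Cr^{-2}\|f\|_p\qquad(f\in X). \tag{16}$$
We exclude three cases.

**Case $\beta<0$.** The functions $(x^\alpha)^{(2k)}$ and $(x^\beta)^{(2k)}$, $0\le k\le n$, are nonzero multiples of distinct powers. Hence there is $\phi\in C_c^\infty(0,1)$ with
$$\int x^\alpha\phi^{(2k)}\,dx=0,\qquad\int x^\beta\phi^{(2k)}\,dx=1\qquad(0\le k\le n).$$
Put $u(x)=\phi(rx)$. Then $F(u^{(2k)})=r^{2k}(0,r^{-\beta-1})^T$ for $k\le n$. Therefore $r^2u-u''\in D(A^n)\subset X$.

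By (1), (3) and (16), the vector $c=M(r)^{-1}Fu$ stays bounded as $r\to\infty$. The entries of $M(r)$ satisfy
$$M_{11}\asymp r^{-\alpha-1},\qquad M_{21}\asymp r^{-\beta-1},\qquad M_{12},M_{22}=O(r^{-1}).$$
The first row of $M(r)c=Fu$ gives $c_1=O(r^\alpha)$. The second row, multiplied by $r^{\beta+1}$, then gives $1=O(r^\alpha+r^\beta)$. This is impossible, since $\alpha<\beta<0$.

**Case $\alpha=-1/q$.** Here $F_1\notin L^q$ and $F_2\in L^q$. One reduction step gives $\tilde F=(F_1,F_2''-\zeta F_2)^T$. The first row of $\tilde M(r)$ is $O(r^{-1/p})$, while $\tilde M_{22}(r)\sim r$. So a combination lying in $L^q$ cannot involve $\tilde F_2$. As $F_1\notin L^q$, the pair $\tilde F$ is reduced.

Apply (6) to $\tilde F$, and multiply by the first row of $\tilde M(r)$. We get
$$|F_1u|\le C\big(\|u\|_p+r^{-2}\|u''\|_p\big)\qquad(u\in W^{2,p}(0,1)).$$
Letting $r\to\infty$ gives $x^{-1/q}\in L^q$, which is false.

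**Case $\alpha>1$.** Let $f\in X$ with $\|f\|_p\le r^{1+1/q}$, and put $v=R(r^2)f$. All estimates below are uniform in such $f$. By (16), $\|v\|_p\le Cr^{-1/p}$ and $\|v''\|_p\le Cr^{2-1/p}$. Sobolev's inequality on intervals of length $1/r$ gives $\|v\|_\infty\le C$ and $\|v'\|_\infty\le Cr$. For every $\varepsilon>0$ it follows that
$$\int_0^1x^{\alpha-2}|v|\,dx\le C\varepsilon^{\alpha-1}+C_\varepsilon r^{-1/p}.$$
So this integral tends to $0$ as $r\to\infty$.

Both $f$ and $v$ lie in $X_1\subset\ker F$, so $F(v'')=0$. Integration by parts gives
$$v'(1)-\kappa v(1)=-\kappa(\kappa-1)\int_0^1x^{\kappa-2}v\,dx=o(1)\qquad(\kappa=\alpha,\beta).$$
Since $\alpha\ne\beta$, both $v(1)$ and $v'(1)$ are $o(1)$. Green's formula yields
$$\int_0^1f(x)e^{-r(1-x)}dx=rv(1)-v'(1)+O(re^{-r})=o(r).$$

Thus $g_r=r^{1/q}e^{-r(1-x)}$ has norm $o(1)$ as a functional on $X$. Equivalently, its distance in $L^q$ from the finite-dimensional annihilator $X^\perp$ tends to $0$. As $(g_r)$ is bounded, some subsequence converges in norm. But $g_r\to0$ weakly, while $\|g_r\|_q\to q^{-1/q}$. This is a contradiction.

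### Preservation of moments

Let $\alpha>-1/q$. If $\alpha\le1$ and $\beta\ge0$, then the second derivatives of the two weights used for 4 ⇒ 3 have orders $1-\alpha$ and $1$, with the same coefficients as before. Both orders lie in $(-1/p,2-1/p)$. By Theorem 5, $A_{F''}$ generates a cosine function on all of $L^p$. Since $F(A_{F''}u)=0$ on its domain, this cosine function and the associated semigroup preserve $F$.

Conversely, suppose a restriction $A_0$ of $d^2/dx^2$ generates a $C_0$-semigroup preserving $F$. Differentiating at $t=0$ gives $A_0\subset A_{F''}$. The characteristic function of $F''$ is $\lambda^2\Delta(\lambda)$, and
$$\Delta(0)=\frac1{(\alpha+1)(\beta+2)}-\frac1{(\alpha+2)(\beta+1)}\ne0 .$$
So $A_0$ and $A_{F''}$ have a common resolvent point, and hence are equal. This proves uniqueness. The restriction of the semigroup to $\ker F=X_1$ is generated by the part of $A_F$ in $X_1$. Hence statement 1 holds, and therefore so does statement 4. ∎
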